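\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ucat}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newcommand{\sidepic}[1]{\begin{tikzpicture}[baseline=-.5ex,scale=.45,xscale=#1]
\draw[->] (.4,-1) to[out=90,in=-90] (-.4,1);
\draw[->] (-1.3,1) to[out=-90,in=180] (-.7,-.6) to[out=0,in=180] (.7,.6) to[out=0,in=90] (1.3,-1);
\node at (.4,-1.4) {$\scriptstyle j$};
\node at (1.3,-1.4) {$\scriptstyle i$};
\end{tikzpicture}}
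\newcommand{\curlpic}[1]{\begin{tikzpicture}[baseline=-.5ex,scale=.45,xscale=#1]
\draw[->] (0,-1) to[out=90,in=180] (.7,.4) to[out=0,in=0,looseness=1.5] (.7,-.4) to[out=180,in=-90] (0,1);
\end{tikzpicture}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Extending strong 2-representations]{A short proof that strong 2-representations extend to the categorified quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cautis and Lauda proved that a $Q$-strong 2-representation of a symmetrizable Kac--Moody algebra extends to an action of the Khovanov--Lauda 2-category. We give a short self-contained proof, over any field and for any scalars $Q$. Biadjointness is read off from the Grothendieck group, a one-step recursion shows that the bubbles of degree zero are invertible, and the mixed relations come from comparing the leading terms of two Laurent series.
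\end{abstract}

\maketitle

\section{Introduction}

Since the work of Chuang and Rouquier \cite{CR}, an action of a Lie algebra on categories has been understood to include natural transformations between the functors $\E_i$ and $\F_i$. There are two standard lists of axioms for them. Rouquier \cite{Rou} asks for an action of a KLR algebra, one adjunction, and the invertibility of certain maps. Khovanov and Lauda \cite{Lau,KL} ask for two adjunctions and a longer list of explicit identities. The first list is easier to verify, and the second is easier to compute with.

Cautis and Lauda \cite[Theorem 1.1]{CL} showed that, under a positivity condition on the grading, all the Khovanov--Lauda identities follow from the KLR action and the mere existence of isomorphisms lifting the commutator relations. Brundan \cite{Bru} later proved, by a chase of relations, that the 2-categories of Rouquier and of Khovanov--Lauda are isomorphic. His theorem starts from the invertibility of Rouquier's specific maps. The shortest route to the Cautis--Lauda theorem that we know of in the literature therefore has two stages. One first proves this invertibility, using \cite[Section 3]{CL} for one label and \cite[Section 6]{CL} or \cite{Rou} for two labels, and then runs Brundan's argument. (For actions on abelian categories the first stage is Rouquier's control by $K_0$ \cite[Theorem 5.27]{Rou}.)

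We give a direct proof which uses neither stage. Its only outside ingredients are the Krull--Schmidt theorem and the finite-dimensional representation theory of quantum $\slt$. There are four simplifications.
\begin{itemize}
\item The two adjoints of $\E$ satisfy the same commutator relation with $\E$. In an integrable module this relation determines $F$, so the two adjoints are isomorphic. No unit or counit has to be constructed.
\item The values $\kappa_n$ of the degree zero bubbles satisfy $\kappa_n=c_n\kappa_{n+2}$ with $c_n\neq0$, and so they never vanish. This replaces the rank computation in \cite[Lemma 3.6]{CL}.
\item The extended $\slt$ relations then come from one product of matrices. We need no description of the endomorphisms of $\E$ of positive degree, as in \cite[Lemma 3.14]{CL}.
\item One computation gives the mixed relations in all weights. It needs no estimate on Hom spaces with two labels, and it does not assume that $\E_i\F_j$ and $\F_j\E_i$ are isomorphic.
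\end{itemize}

Several steps are taken from earlier work and are reproved here. The dimension counts in Section \ref{sec:formal} are those of \cite[Lemma 3.1, Corollary 3.2]{CL}, and the second half of Lemma \ref{lem:cyclic} is \cite[Lemma 4.2]{CL}. The closed double crossings in Lemmas \ref{lem:kappa} and \ref{lem:minusone} appear in \cite[Lemma 5.4]{CL}. The first of them also appears, along with Corollary \ref{cor:c}, in Cautis's paper \cite{Cau}. In both papers the bubbles are already known to be nonzero at that point, whereas we use the computation to prove it. Testing an identity by composing with Rouquier's map is the basic method of \cite{Bru}, and we use generating series for bubbles in the manner of \cite{BSW}.

The rest of this introduction gives the definitions needed to state the theorem.

\subsection{The categorified quantum group}

Fix a field $\Bbbk$, a symmetrizable Cartan datum with index set $I$ and weight lattice $X$, and a choice of scalars $Q$. The notation is recalled in Section \ref{sec:conv}.

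\begin{defn}[\cite{KL,CL}]\label{def:U}
The graded additive $\Bbbk$-linear 2-category $\Ucat_Q(\g)$ has object set $X$. Its 1-morphisms are generated by $\E_i\one_\lambda\colon\lambda\to\lambda+\alpha_i$ and $\F_i\one_\lambda\colon\lambda\to\lambda-\alpha_i$. Its 2-morphisms are generated by the following dots, crossings, cups and caps, where $n=\la i,\lambda\ra$:
\begin{align*}
&x\colon\E_i\one_\lambda\to\E_i\one_\lambda &&\text{of degree }2d_i,\\
&\tau=\tau_{ij}\colon\E_i\E_j\one_\lambda\to\E_j\E_i\one_\lambda &&\text{of degree }-(\alpha_i,\alpha_j),\\
&\eta\colon\one_\lambda\to\F_i\E_i\one_\lambda,\quad \eps'\colon\F_i\E_i\one_\lambda\to\one_\lambda &&\text{of degree }d_i(1+n),\\
&\eta'\colon\one_\lambda\to\E_i\F_i\one_\lambda,\quad \eps\colon\E_i\F_i\one_\lambda\to\one_\lambda &&\text{of degree }d_i(1-n).
\end{align*}
The relations are listed in Section \ref{sec:relations}. We write $\dot\Ucat_Q(\g)$ for the idempotent completion.
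\end{defn}

\subsection{Strong 2-representations}

\begin{defn}[\cite{CL}]\label{def:strong}
Let $\K$ be a graded, additive, $\Bbbk$-linear, idempotent complete 2-category with objects indexed by $X$. Suppose given 1-morphisms $\E_i\one_\lambda\colon\lambda\to\lambda+\alpha_i$ which have left and right adjoints, and put
\[
\one_\lambda\F_i=(\E_i\one_\lambda)_R\la-d_i(n+1)\ra,\qquad n=\la i,\lambda\ra .
\]
This is a \emph{$Q$-strong 2-representation of $\g$} if the following hold for all $i$ and $\lambda$.
\begin{enumerate}
\item $\one_{\lambda+r\alpha_i}=0$ for all but finitely many $r\in\Z$.
\item $\End^l(\one_\lambda)=0$ for $l<0$ and $\End^0(\one_\lambda)=\Bbbk\cdot\id$. The space $\Hom^l(A,B)$ is finite dimensional for all $A$, $B$ and $l$.
\item $\E_i\F_i\one_\lambda\cong\F_i\E_i\one_\lambda\oplus_{[n]}\one_\lambda$ if $n\ge0$, and $\F_i\E_i\one_\lambda\cong\E_i\F_i\one_\lambda\oplus_{[-n]}\one_\lambda$ if $n\le0$.
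\item There are given 2-morphisms $x$ and $\tau$, of the degrees above, satisfying the KLR relations.
\item $\F_j\E_i\one_\lambda\cong\E_i\F_j\one_\lambda$ for $j\neq i$.
\end{enumerate}
\end{defn}

\subsection{The main result}

\begin{thm}[Cautis--Lauda]\label{thm:main}
Let $\K$ be a $Q$-strong 2-representation of $\g$. There is a graded additive $\Bbbk$-linear 2-functor $\dot\Ucat_Q(\g)\to\K$ which sends $\lambda$, $\E_i$, $\F_i$, $x$ and $\tau$ to the data in $\K$ with the same names.
\end{thm}

Our proof uses only conditions (1)--(4). That the commutation of $\E_i$ with $\F_j$ is automatic for integrable actions was shown by Rouquier \cite{Rou} in his setting. The argument given here for that step does not use integrability; see Section \ref{sec:app}.

\section{The relations in $\Ucat_Q(\g)$}\label{sec:relations}

This section transcribes the diagrams of \cite[Section 2]{CL} into formulas.

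\subsection{Conventions}\label{sec:conv}

We put $d_i=(\alpha_i,\alpha_i)/2$, $\la i,\lambda\ra=(\alpha_i,\lambda)/d_i$ and $d_{ij}=-\la i,\alpha_j\ra$. The scalars $Q$ consist of units $r_i$ and $t_{ij}$, with $t_{ii}=1$, and the coefficients of polynomials $Q_{ij}(u,w)=Q_{ji}(w,u)$. Here $Q_{ii}=0$. For $i\ne j$ the polynomial $Q_{ij}$ is homogeneous when $\deg u=2d_i$ and $\deg w=2d_j$, and
\begin{equation}\label{eq:Q}
Q_{ij}(u,w)=t_{ij}u^{d_{ij}}+\text{terms of lower degree in }u.
\end{equation}
Replacing $\tau_{ii}$ by $r_i^{-1}\tau_{ii}$, both in $\Ucat_Q(\g)$ and in $\K$, removes $r_i$ from all relations. We therefore take $r_i=1$.

We write $\Hom^l(A,B)=\Hom(A,B\la l\ra)$ and $\End(A)=\bigoplus_l\End^l(A)$, and usually omit shifts from sources and targets. When a label $i$ is fixed we put $v=q^{d_i}$, $[n]=v^{n-1}+v^{n-3}+\dots+v^{1-n}$ and $\oplus_{[n]}A=\bigoplus_{k=0}^{n-1}A\la d_i(n-1-2k)\ra$.

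A product of 2-morphisms is always a vertical composite. A 1-morphism written beside a 2-morphism denotes horizontal composition with its identity. Endomorphisms of $\one_\lambda$ are treated as coefficients, placed in the outer region of weight $\lambda$. On a word in the $\E$'s, $x_a$ is the dot on the $a$th factor from the left, and $\tau_a$ crosses the factors $a$ and $a+1$. In sums such as $\sum_{a+b=k}$ the indices are nonnegative.

\subsection{KLR relations}

On $\E_i\E_j$ and $\E_i\E_j\E_k$ respectively,
\begin{gather}
\tau x_1-x_2\tau=x_1\tau-\tau x_2=\delta_{ij},\qquad \tau\tau=Q_{ij}(x_1,x_2),\label{eq:KLR}\\
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\delta_{ik}\frac{Q_{ij}(x_1,x_2)-Q_{ij}(x_3,x_2)}{x_1-x_3}.\label{eq:braid}
\end{gather}
By induction it follows that on $\E_i\E_i$
\begin{equation}\label{eq:slide}
\tau x_1^k-x_2^k\tau=x_1^k\tau-\tau x_2^k=\sum_{a+b=k-1}x_1^ax_2^b .
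\end{equation}

\subsection{Adjunctions and $Q$-cyclicity}

From now on $\E=\E_i$ and $\F=\F_i$. The adjunction relations are
\begin{equation}\label{eq:adj}
(\eps\E)(\E\eta)=(\E\eps')(\eta'\E)=\id_\E,\qquad(\F\eps)(\eta\F)=(\eps'\F)(\F\eta')=\id_\F .
\end{equation}
For a 2-morphism $f$ between words in the $\E$'s, let $f^*$ and ${}^*f$ be its mates under $(\eta,\eps)$ and $(\eta',\eps')$. The $Q$-cyclicity relations are
\begin{equation}\label{eq:cyclic}
x^*={}^*x,\qquad t_{ij}^{-1}\,\tau_{ij}^*=t_{ji}^{-1}\;{}^*\tau_{ij}.
\end{equation}
These common values are the downward dot and crossing. The KLR relations which \cite{CL} imposes on them are the mates of \eqref{eq:KLR} and \eqref{eq:braid}, so they need no separate check.

\subsection{Sideways crossings and mixed relations}

For any $j\in I$ put
\begin{align*}
\sigma_{ij}&=(\F\E_j\eps)(\F\tau_{ij}\F)(\eta\E_j\F)\colon\E_j\F\to\F\E_j,\\
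\sigma'_{ij}&=(\eps'\E_j\F)(\F\tau_{ji}\F)(\F\E_j\eta')\colon\F\E_j\to\E_j\F,
\end{align*}
and write $\sigma=\sigma_{ii}$, $\sigma'=\sigma'_{ii}$. The mixed relations are
\begin{equation}\label{eq:mixed}
\sigma_{ij}\sigma'_{ij}=t_{ij}\,\id,\qquad\sigma'_{ij}\sigma_{ij}=t_{ij}\,\id\qquad(i\ne j).
\end{equation}

\subsection{Bubbles and the extended $\slt$ relations}

For $f\colon A\E\to B\E$ and $g\colon\E A\to\E B$, closing the outer strand gives 2-morphisms $A\to B$:
\[
\tr(f)=(B\eps)(f\F)(A\eta'),\qquad\tr'(g)=(\eps'B)(\F g)(\eta A).
\]
Thus $\tr(x^k)$ and $\tr'(x^k)$ are the clockwise and counterclockwise bubbles with $k$ dots, and
\[
\sigma_{ij}=\sidepic{1}\,,\qquad\sigma'_{ij}=\sidepic{-1}\,,\qquad\tr(\tau)=\curlpic{1}\,,\qquad\tr'(\tau)=\curlpic{-1}\,.
\]
We denote the dotted cups and caps by
\[
\eps_k=\eps(x^k\F),\qquad\eta'_k=(x^k\F)\eta',\qquad\eps'_k=\eps'(\F x^k),\qquad\eta_k=(\F x^k)\eta .
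\]

Let $n=\la i,\lambda\ra$. The bubble relations in $\End(\one_\lambda)$ are
\begin{equation}\label{eq:bubbles}
\tr(x^k)=\delta_{k,n-1}\quad(0\le k<n),\qquad\tr'(x^k)=\delta_{k,-n-1}\quad(0\le k<-n).
\end{equation}
For $n\ge0$ the fake bubbles $\beta_0,\dots,\beta_n\in\End(\one_\lambda)$ are defined by
\begin{equation}\label{eq:fake}
\beta_0=1,\qquad\sum_{a+b=s}\tr(x^{n-1+a})\beta_b=0\quad(1\le s\le n).
\end{equation}
For $n\le0$ one uses the same formula with $\tr'$ and $-n$ in place of $\tr$ and $n$.

In the extended $\slt$ relations, $\sigma$ and $\sigma'$ go between $\E\F\one_\lambda$ and $\F\E\one_\lambda$, the curl $\tr(\tau)$ acts on $\E\one_\lambda$, and $\tr'(\tau)$ acts on $\one_\lambda\E$. For $n\ge0$ they are
\begin{equation}\label{eq:plus}
\begin{aligned}
\sigma\sigma'&=-\id,&\qquad\sigma'\sigma&=-\id+\sum_{a+b+k=n-1}\eta'_a\beta_b\eps_k,\\
\tr(\tau)&=-\delta_{n,0},&\tr'(\tau)&=\sum_{a+b=n}\beta_bx^a,
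\end{aligned}
\end{equation}
and for $n\le0$ they are
\begin{equation}\label{eq:minus}
\begin{aligned}
\sigma'\sigma&=-\id,&\qquad\sigma\sigma'&=-\id+\sum_{a+b+k=-n-1}\eta_a\beta_b\eps'_k,\\
\tr'(\tau)&=\delta_{n,0},&\tr(\tau)&=-\sum_{a+b=-n}\beta_bx^a.
\end{aligned}
\end{equation}
This completes the list of relations.

\section{Formal consequences of the axioms}\label{sec:formal}

Let $\K$ satisfy conditions (1)--(4) of Definition \ref{def:strong}. In Sections \ref{sec:formal}--\ref{sec:sl2} we fix $i$ and a coset $\lambda+\Z\alpha_i$, and name each weight in it by its pairing $n$ with $i$. Fix a unit $\eta$ and a counit $\eps$ for each of the adjunctions defining $\F$.

\subsection{The left adjoint and reflection}

Put $\one_n\G=(\E\one_n)_L\la d_i(n+1)\ra$. With this shift, the left adjoints of $\E\F\one_n$ and $\F\E\one_n$ are $\E\G\one_n$ and $\G\E\one_n$. Taking left adjoints in condition (3) therefore shows that
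\begin{equation}\label{eq:G}
\text{condition (3) also holds with $\G$ in place of $\F$.}
\end{equation}

This gives a symmetry of the hypotheses, which we call \emph{reflection}. Reverse the 1-morphisms of $\K$, keep the direction of the 2-morphisms, and rename each object $\lambda$ as $-\lambda$. Keep the $\E_j$ and the dots. Take $\tau_{kj}$ as the new $\tau_{jk}$ for $j\ne k$, and $-\tau_{jj}$ as the new $\tau_{jj}$. The relations \eqref{eq:KLR} and \eqref{eq:braid} are preserved, and $\F$ is exchanged with $\G$. By \eqref{eq:G}, the result again satisfies (1)--(4).

\subsection{Biadjointness}

The Hom categories $\K(m,n)$ are idempotent complete with finite-dimensional Hom spaces, so they are Krull--Schmidt. Hence the split Grothendieck group $K_0(\K(m,n))$ is the free abelian group on the indecomposable 1-morphisms. The shift makes it a $\Z[q^{\pm1}]$-module.

\begin{lem}\label{lem:K0}
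For every $m$, the 1-morphisms $\F\one_m$ and $\G\one_m$ have the same class in $V=\bigoplus_n\mathbb{Q}(q)\otimes_{\Z[q^{\pm1}]}K_0(\K(m,n))$.
\end{lem}

\begin{proof}
Composition with $\E$, $\F$, $\G$ gives operators $E$, $F$, $G$ on $V$. By (1) and (3), the first two make $V$ a $U_v(\slt)$-module with finitely many weights. It is therefore a direct sum of finite-dimensional simple modules \cite[Chapter 2]{Jan}. By \eqref{eq:G}, the operator $D=F-G$ commutes with $E$.

Let $w$ be a lowest weight vector, of weight $-p$. Then $E^{p+1}Dw=DE^{p+1}w=0$. But $Dw$ has weight $-p-2$, and $E^{p+1}$ is injective on that weight space. So $Dw=0$. The vectors $E^kw$ span $V$, so $D=0$. Apply this to the class of $\one_m$.
\end{proof}

Write $H(A,B)=\sum_lq^l\dim\Hom^l(A,B)$ and $H(A)=H(A,A)$. Call such a series \emph{small} if it has no negative powers of $q$ and its constant term is at most $1$. Adjunction gives
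\begin{equation}\label{eq:Hadj}
H(A,\one_n\F B)=v^{n+1}H(\E A,B),\qquad H(\one_n\G B,A)=v^{n+1}H(B,\E A).
\end{equation}
Put $e_n=H(\E\one_n)$. Taking mates shows that $e_n=H(\one_n\F)=H(\one_n\G)$.

\begin{prop}\label{prop:biadj}
For every $n$, the series $e_n$ is small and $\one_n\F\cong\one_n\G$.
\end{prop}

\begin{proof}
Reflection turns $\E\one_n$ into $\E\one_{-n-2}$, so we may assume $n\ge-1$. We use descending induction, which starts by (1). Suppose the claim is known for $m=n+2$. For any $A$ with target $m$, condition (3) and \eqref{eq:Hadj} then give
\begin{equation}\label{eq:rec}
H(\F A)=v^{m-1}H(\E\F A,A)=v^{m-1}[m]H(A)+v^{2m}H(\E A).
\end{equation}
Take $A=\one_m$. Since $v^{m-1}[m]=1+v^2+\dots+v^{2m-2}$ and $m\ge1$, condition (2) and the induction hypothesis show that $e_n$ is small.

If $\E\one_n=0$, both adjoints vanish. Otherwise smallness shows that $\one_n\F$ and $\one_n\G$ are indecomposable, and that the shifts of $\one_n\F$ are pairwise non-isomorphic. The graded multiplicity of $\one_n\F$ is then a $\Z[q^{\pm1}]$-linear map $K_0(\K(m,n))\to\Z[q^{\pm1}]$. By Lemma \ref{lem:K0} it takes the value $1$ on $\one_n\G$. Hence $\one_n\G\cong\one_n\F$.
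\end{proof}

We may thus choose $\eta'$ and $\eps'$ of the degrees in Definition \ref{def:U} so that \eqref{eq:adj} holds. For now the choice is arbitrary. Reflection acts on the resulting data by
\[
(\eta,\eps)\leftrightarrow(\eta',\eps'),\qquad\tr\leftrightarrow\tr',\qquad\sigma\leftrightarrow-\sigma',\qquad\sigma_{ij}\leftrightarrow\sigma'_{ij}\quad(j\neq i).
\]
In particular it exchanges \eqref{eq:plus} with \eqref{eq:minus}.

\begin{cor}\label{cor:c}
For every $n$, the space $\End^{-2d_i}(\E\one_n\E)$ is spanned by $\tau$. For $n\ge0$ there is $c_n\in\Bbbk^\times$ such that $\sigma\sigma'=-c_n\,\id$ on $\F\E\one_n$.
\end{cor}

\begin{proof}
By reflection assume $n\ge0$. The rotations which take $\tau$ to $\sigma$ and to $\sigma'$ are bijections of Hom spaces, so
\[
h_n:=v^2H(\E\one_n\E)=H(\E\F\one_n,\F\E\one_n)=H(\F\E\one_n,\E\F\one_n).
\]
Decompose $\E\F\one_n$ by (3), and apply \eqref{eq:rec} with $A=\E\one_n$. This gives
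\[
h_n=v^{n+1}[n]e_n+H(\F\E\one_n)=v^{n+1}\bigl([n]+[n+2]\bigr)e_n+v^{2n+2}h_{n+2}.
\]
The coefficient of $e_n$ lies in $1+v^2\Z[v]$, so $h_n$ is small by descending induction. If $\tau=0$ then $\E\one_n\E=0$ by \eqref{eq:KLR}, so the first claim follows. Consequently the inclusion of the summand $\F\E\one_n$ of $\E\F\one_n$ is a multiple of $\sigma'$, and the projection onto it is a multiple of $\sigma$. Their composite is the identity.
\end{proof}

\section{Normalizing the adjunctions}\label{sec:norm}

\subsection{Closing a double crossing}

Let $\M=\E_j$, where $j=i$ is allowed. For $f\in\End(\F\M)$ put
\[
\widehat f=(\E f)(\eta'\M)\colon\M\to\E\F\M .
\]
By adjunction $\widehat f$ determines $f$. The following identities are planar isotopies which do not require cyclicity.

\begin{lem}\label{lem:close}
For all $k\geq0$, the adjunction relations \eqref{eq:adj} imply
\begin{gather}
\sigma\eta'_k=(\F\tr(\tau x_2^k))\eta,\qquad\eps_k\sigma'=\eps'(\F\tr(x_2^k\tau)),\qquad\sigma'\eta=(\tr'(\tau)\F)\eta',\label{eq:twist}\\
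(\eps_k\M)\widehat{\sigma_{ij}\sigma'_{ij}}=\tr(\tau x_1^k\tau),\qquad
(\sigma\M)\widehat{\sigma_{ij}\sigma'_{ij}}=(\F\tr(\tau_2\tau_1\tau_2))(\eta\M).\label{eq:close}
\end{gather}
Here $\tau x_1^k\tau$ acts on $\M\E$, and $\tau_2\tau_1\tau_2$ acts on $\E\M\E$.
\end{lem}

\begin{proof}
For \eqref{eq:twist}, insert the definitions of $\sigma$ and $\sigma'$ and use the interchange law. Next, straightening one zigzag in each case gives
\begin{equation}\label{eq:fork}
(\E\sigma'_{ij})(\eta'\M)=(\tau\F)(\M\eta'),\qquad(\eps\M)(\E\sigma_{ij})=(\M\eps)(\tau\F).
\end{equation}
The first of these shows that $\widehat{\sigma_{ij}\sigma'_{ij}}=(\E\sigma_{ij})(\tau\F)(\M\eta')$. The second, together with the definition of $\sigma$, shows that
\begin{align*}
(\eps_k\M)(\E\sigma_{ij})&=(\M\eps)\bigl((\tau x_1^k)\F\bigr),\\
(\sigma\M)(\E\sigma_{ij})&=(\F\E\M\eps)\bigl(\F(\tau_2\tau_1)\F\bigr)(\eta\E\M\F).
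\end{align*}
Composing with $(\tau\F)(\M\eta')$ gives \eqref{eq:close}.
\end{proof}

\subsection{Bubbles of degree zero}

The bubble $\tr(x^k)$ on $\one_n$ has degree $2d_i(k+1-n)$, and the curl $\tr(\tau)$ on $\E\one_n$ has degree $-2d_in$. By (2) and Proposition \ref{prop:biadj}, they vanish when the degree is negative and are scalars when it is zero. Define scalars $\kappa_n$ for $n\geq0$ by
\[
\tr(x^{n-1})=\kappa_n\ \text{ on }\one_n\quad(n\ge1),\qquad\tr(\tau)=-\kappa_0\ \text{ on }\E\one_0 .
\]
Their reflections are given by $\tr'(x^{n-1})=\kappa'_{-n}$ on $\one_{-n}$ and $\tr'(\tau)=\kappa'_0$ on $\one_0\E$. Whenever one of the scalars $c_n$, $\kappa_n$, $\kappa'_{-n}$ acts on a zero 1-morphism, we take it to be $1$.

Applying $\tr$ to \eqref{eq:slide} gives
\[
\tr(\tau)x^k-\tr(x_2^k\tau)=x^k\tr(\tau)-\tr(\tau x_2^k)=\sum_{a+b=k-1}x^a\tr(x^b).
\]
Hence on $\E\one_n$ we have
\begin{equation}\label{eq:dotcurl}
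\tr(\tau x_2^k)=\tr(x_2^k\tau)=-\delta_{k,n}\kappa_n\qquad(0\le k\le n).
\end{equation}
By \eqref{eq:twist} it follows that, in weight $n$,
\begin{equation}\label{eq:orth}
\sigma\eta'_k=-\delta_{k,n}\kappa_n\eta,\qquad\eps_k\sigma'=-\delta_{k,n}\kappa_n\eps'\qquad(0\le k\le n).
\end{equation}

\begin{lem}\label{lem:kappa}
If $n\ge0$ and $\E\one_n\ne0$, then $\kappa_n=c_n\kappa_{n+2}$. Moreover $c_0=\kappa_0\kappa'_0$, and every $\kappa_n$ is nonzero.
\end{lem}

\begin{proof}
Apply the first formula of \eqref{eq:close} with $\M=\E\one_n$ and $k=n+1$. Using Corollary \ref{cor:c}, then \eqref{eq:slide} and $\tau\tau=0$, and then \eqref{eq:dotcurl}, we find that on $\E\one_n$
\[
-c_n\kappa_{n+2}=\tr(\tau x_1^{n+1}\tau)=\sum_{a+b=n}x^a\tr(x_2^b\tau)=-\kappa_n .
\]

In weight $0$, \eqref{eq:twist} gives $-c_0\eta=\sigma\sigma'\eta=\kappa'_0\sigma\eta'=-\kappa_0\kappa'_0\eta$. If $\eta=0$, then $\E\one_0=0$, hence $\E\F\one_0=0$ and $\one_0\E=0$, and all three scalars are $1$. In either case $c_0=\kappa_0\kappa'_0$, so $\kappa_0\ne0$.

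In weight $1$, adjunction and Proposition \ref{prop:biadj} show that the degree zero maps $\one_1\to\E\F\one_1$ and $\E\F\one_1\to\one_1$ are the multiples of $\eta'$ and of $\eps$. Since $\one_1$ is a summand of $\E\F\one_1$ and $\eps\eta'=\kappa_1$, we get $\kappa_1\ne0$.

Finally, if $n\geq0$ and $\one_{n+2}\ne0$, then $\E\one_n\ne0$ by (3). So the recursion shows that all the remaining $\kappa_n$ are nonzero.
\end{proof}

\subsection{Rescaling}

By reflection the $\kappa'_n$ are also nonzero. The pair $(\eta',\eps')$ attached to $\E\one_n$ may be replaced by $(s\eta',s^{-1}\eps')$ with $s\in\Bbbk^\times$. This multiplies the bubbles $\tr(x^k)$ on $\one_{n+2}$ by $s$, and the bubbles $\tr'(x^k)$ on $\one_n$ by $s^{-1}$. Choose $s=\kappa_{n+2}^{-1}$ for $n\ge-1$, and $s=\kappa'_n$ for $n\le-2$. This is our final choice of cups and caps.

For the new adjunctions, $\kappa_n=1$ for $n\ge1$ and $\kappa'_n=1$ for $n\le-2$. Lemma \ref{lem:kappa} now gives $\kappa_0=c_0=\kappa_0\kappa'_0$, so $\kappa'_0=1$. Since $\kappa'_{-2}=1$, the reflected argument gives $\kappa_0=1$. Applying the lemma once more, we have
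\begin{equation}\label{eq:normal}
\kappa_n=c_n=1\quad(n\ge0),\qquad\kappa'_n=1\quad(n\le0,\ n\ne-1).
\end{equation}
The last scalar $\kappa'_{-1}$ is computed in Lemma \ref{lem:minusone}.

\section{Proof of the relations with one label}\label{sec:sl2}

\subsection{The commutator isomorphism}

For $n\ge0$, consider Rouquier's map
\[
\rho=(\sigma,\eps_0,\dots,\eps_{n-1})^{T}\colon\E\F\one_n\to\F\E\one_n\oplus_{[n]}\one_n .
\]
It has degree zero.

\begin{prop}\label{prop:sl2}
For $n\ge0$, the map $\rho$ is invertible and the relations \eqref{eq:plus} hold.
\end{prop}

\begin{proof}
We already know that $\sigma\sigma'=-\id$ and $\tr(\tau)=-\delta_{n,0}$. For $0\le m\le n$ put $\xi_m=\sum_{a+b=m}\eta'_a\beta_b$. We claim that
\begin{equation}\label{eq:entries}
\sigma\xi_m=-\delta_{m,n}\eta,\qquad\eps_k\sigma'=0,\qquad\eps_k\xi_m=\delta_{k+m,n-1},
\end{equation}
where $0\le k<n$ in the last two formulas. The first two follow from \eqref{eq:orth}. For the third, put $s=k+m-n+1\le m$. Then $\eps_k\xi_m=\sum_{b=0}^m\tr(x^{n-1+s-b})\beta_b$. The terms with $b>s$ vanish, so the sum is $\delta_{s,0}$ by \eqref{eq:fake}.

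Thus the row $\zeta=(-\sigma',\xi_{n-1},\dots,\xi_0)$ satisfies $\rho\zeta=\id$. The source and target of $\rho$ are isomorphic by (3), and a one-sided inverse in a finite-dimensional algebra is two-sided. Hence $\zeta\rho=\id$, which is the formula for $\sigma'\sigma$.

Lastly, \eqref{eq:entries} gives $\rho\sigma'\eta=(-\eta,0,\dots,0)^T=\rho\xi_n$, so $\sigma'\eta=\xi_n$. By \eqref{eq:twist} and adjunction, this is the formula for $\tr'(\tau)$.
\end{proof}

\begin{lem}\label{lem:minusone}
We have $\kappa'_{-1}=1$.
\end{lem}

\begin{proof}
We may assume $\one_{-1}\ne0$, and then $\E\one_{-1}\ne0$ by (3). Apply the operation $f\mapsto(\E\eps')(f\E)(\E\eta)\in\End(\E\one_{-1})$ to the relation $\sigma'\sigma=-\id+\eta'\eps$ on $\E\F\one_1$. By the reflection of \eqref{eq:fork}, the left side becomes $\tr'(\tau\tau)=0$. By \eqref{eq:adj}, the right side becomes $-\kappa'_{-1}+1$.
\end{proof}

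The normalization of the bubbles is now invariant under reflection. So \eqref{eq:bubbles} holds, and the reflection of Proposition \ref{prop:sl2} gives \eqref{eq:minus}.

\subsection{Cyclicity}

\begin{lem}\label{lem:cyclic}
We have $x^*={}^*x$ and $\tau_{ii}^*={}^*\tau_{ii}$.
\end{lem}

\begin{proof}
By reflection it suffices to treat the dot on $\one_n\E$ for $n\ge1$. Its mates are characterized by $\eps(\E x^*)=\eps_1$ and $(\E\,{}^*x)\eta'=\eta'_1$. So we must show that $(\E x^*)\eta'=\eta'_1$. We have $\eps_k(\E x^*)\eta'=\tr(x^{k+1})=\eps_k\eta'_1$, and by \eqref{eq:dotcurl}
\[
\sigma(\E x^*)\eta'=(\F\tr(x_2\tau))\eta=(\F\tr(\tau x_2))\eta=\sigma\eta'_1 .
\]
Since $\rho$ is invertible, the first claim follows.

Write $y=x^*={}^*x$. By Corollary \ref{cor:c}, the space $\End^{-2d_i}(\F\one_n\F)$ is spanned by $\tau^*$ for every $n$, so ${}^*\tau=c\,\tau^*$ for a scalar $c$. The two mates of the relation $\tau x_1-x_2\tau=\id$ say that both $T=\tau^*$ and $T={}^*\tau$ satisfy $y_2T-Ty_1=\id$. Hence $c=1$ or $\F\one_n\F=0$.
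\end{proof}

\section{Proof of the relations with two labels}\label{sec:two}

Choose the cups and caps as above for every label and every coset. Let $i\ne j$. We continue to write $\E=\E_i$ and $\F=\F_i$.

\subsection{The mixed relations}

For a weight $\mu$ with $m=\la i,\mu\ra$, collect the clockwise bubbles labeled $i$ into the series
\[
C_\mu(u)=\sum_{a+b=-m}\beta_bu^a+\sum_{k\ge0}\tr(x^k)u^{-k-1}\ \in\ \End(\one_\mu)((u^{-1})).
\]
The first sum is empty if $m>0$. Let $[\,\cdot\,]_+$ denote the polynomial part of a series, and $[\,\cdot\,]_-$ the rest. The bubble and curl relations give
\begin{equation}\label{eq:C}
C_\mu(u)=u^{-m}+\text{lower powers of }u,\qquad\tr(\tau)=-[C_\mu]_+(x)\ \text{ on }\E\one_\mu .
\end{equation}

\begin{prop}\label{prop:mixed}
The relations \eqref{eq:mixed} hold.
\end{prop}

\begin{proof}
Let $\M=\E_j\one_\lambda$, let $z$ be its dot, and put $n=\la i,\lambda+\alpha_j\ra=\la i,\lambda\ra-d_{ij}$. By reflection it suffices to show that $\Delta=\sigma_{ij}\sigma'_{ij}-t_{ij}\,\id\in\End(\F\M)$ vanishes. Write $Q(u)=Q_{ij}(u,z)$ and consider
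\[
\sum_{k\in\Z}p_ku^k:=Q(u)C_\lambda(u)-t_{ij}C_{\lambda+\alpha_j}(u)\ \in\ \End(\M)((u^{-1})),
\]
where $C_\lambda$ is placed to the right of $\M$ and $C_{\lambda+\alpha_j}$ to its left. By \eqref{eq:Q} and \eqref{eq:C}, both series in this difference have leading term $t_{ij}u^{-n}$. Therefore
\begin{equation}\label{eq:p}
p_k=0\qquad\text{for }k\ge-n .
\end{equation}
We claim that
\begin{equation}\label{eq:Delta}
(\eps_k\M)\widehat\Delta=p_{-k-1}\quad(k\geq0),\qquad(\sigma\M)\widehat\Delta=-\sum_{k\ge0}(\eta_k\M)p_k .
\end{equation}

On $\M\E$ we have $\tau x_1^k\tau=x_2^kQ(x_2)$, whose closure is the coefficient of $u^{-k-1}$ in $QC_\lambda$. Also $(\eps_k\M)\widehat{\id}=\tr(x^k)\M$ is the coefficient of $u^{-k-1}$ in $C_{\lambda+\alpha_j}$. So \eqref{eq:close} gives the first formula.

For the second, apply $\tr$ to the braid relation \eqref{eq:braid} on $\E\M\E$. By \eqref{eq:C} and \eqref{eq:KLR},
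\[
\tr(\tau_1\tau_2\tau_1)=\tau\,(\M\tr(\tau))\,\tau=-Q(x_1)[C_\lambda]_+(x_1).
\]
For a monomial $u^r$ we have
\[
\tr\Bigl(\frac{x_1^r-x_3^r}{x_1-x_3}\Bigr)=\sum_{a+b=r-1}x_1^a\tr(x^b)=\bigl[u^r[C_\lambda]_-\bigr]_+(x_1),
\]
so the right side of \eqref{eq:braid} closes to $[Q[C_\lambda]_-]_+(x_1)$. Hence
\[
\tr(\tau_2\tau_1\tau_2)-t_{ij}\tr(\tau)\M=-[QC_\lambda]_+(x_1)+t_{ij}[C_{\lambda+\alpha_j}]_+(x_1)=-\sum_{k\ge0}x_1^k(\E p_k)
\]
in $\End(\E\M)$. By \eqref{eq:twist} and \eqref{eq:close}, the operation $g\mapsto(\F g)(\eta\M)$ turns this into the second formula of \eqref{eq:Delta}.

If $n\ge0$, then \eqref{eq:p} and \eqref{eq:Delta} say that $(\rho\M)\widehat\Delta=0$, and $\rho$ has a left inverse by \eqref{eq:plus}. If $n<0$, then $\sigma'\sigma=-\id$ by \eqref{eq:minus}, so
\[
\widehat\Delta=\sum_{0\le k<-n}\bigl((\sigma'\eta_k)\M\bigr)p_k ,
\]
and each of these $\sigma'\eta_k$ vanishes by the reflection of \eqref{eq:orth}. In both cases $\widehat\Delta=0$, so $\Delta=0$.
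\end{proof}

\subsection{$Q$-cyclicity of mixed crossings}

The last relation follows from the uniqueness of inverses.

\begin{lem}\label{lem:Qcyc}
We have $t_{ji}\,\tau_{ij}^*=t_{ij}\;{}^*\tau_{ij}$.
\end{lem}

\begin{proof}
Each letter $A$ among the $\E_k$ and $\F_k$ now has a chosen right adjoint $A^\vee$, namely the opposite letter, with unit $\eta_A$ and counit $\eps_A$. For letters $A,B,C,D$ and $f\colon AB\to CD$, define the quarter turn
\[
Rf=(A^\vee C\eps_D)(A^\vee fD^\vee)(\eta_ABD^\vee)\colon BD^\vee\to A^\vee C .
\]
The operation $R$ is invertible. Its square takes right mates, so it reverses composition and preserves identities. From the definitions,
\[
R\tau_{ij}=\sigma_{ij},\qquad R^{-1}\tau_{ji}=\sigma'_{ij},\qquad R^2\tau_{ij}=\tau_{ij}^*,\qquad R^{-2}\tau_{ij}={}^*\tau_{ij}.
\]
Applying $R^2$ to $\sigma'_{ij}\sigma_{ij}=t_{ij}\,\id$ gives $(R^3\tau_{ij})\sigma_{ji}=t_{ij}\,\id$. Compose on the right with $\sigma'_{ji}$ to get $t_{ji}R^3\tau_{ij}=t_{ij}R^{-1}\tau_{ij}$, and apply $R^{-1}$.
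\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Send the generators of $\Ucat_Q(\g)$ to the data in $\K$ with the same names. The KLR relations hold by hypothesis, and \eqref{eq:adj} holds by the choice made after Proposition \ref{prop:biadj}. Section \ref{sec:sl2} proves \eqref{eq:bubbles}, \eqref{eq:plus} and \eqref{eq:minus}. Proposition \ref{prop:mixed} proves \eqref{eq:mixed}, and Lemmas \ref{lem:cyclic} and \ref{lem:Qcyc} prove \eqref{eq:cyclic}. We obtain a 2-functor $\Ucat_Q(\g)\to\K$. It extends to $\dot\Ucat_Q(\g)$ because $\K$ is idempotent complete.
\end{proof}

\section{An application}\label{sec:app}

The arguments of Section \ref{sec:two} use neither integrability nor finite dimensionality, so they also shorten the presentation of the 2-category itself.

\begin{cor}
In the presentation of $\Ucat_Q(\g)$ in Section \ref{sec:relations}, the mixed relations and the $Q$-cyclicity of $\tau_{ij}$ for $i\ne j$ follow from the other relations.
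\end{cor}

\begin{proof}
Proposition \ref{prop:mixed} and Lemma \ref{lem:Qcyc} use the KLR relations, the relations \eqref{eq:adj}, \eqref{eq:bubbles}, \eqref{eq:plus} and \eqref{eq:minus}, and the identity \eqref{eq:orth}. We derived \eqref{eq:orth} from \eqref{eq:slide} and the values of the curl and the bubbles, all of which these relations supply. This set of relations is invariant under reflection, so both proofs apply unchanged.
\end{proof}

\end{document}
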